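\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{property}[thm]{Property}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of the Fuglede-Putnam theorem]{A short proof of the Fuglede-Putnam theorem for locally measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ber, Chilin, Sukochev and Zanin that the Fuglede-Putnam theorem holds for locally measurable operators affiliated with an arbitrary von Neumann algebra. The proof rests on the spectral theorem and on the definition of a finite projection.
\end{abstract}

\maketitle

\section{Introduction}

Von Neumann \cite{N} asked whether a bounded operator which commutes with a normal operator must also commute with its adjoint. Fuglede \cite{F} showed that it must, and Putnam \cite{P} extended the result to operators which intertwine two normal operators. For unbounded operators, a natural setting for the question is the $*$-algebra $LS(\mathcal{M})$ of locally measurable operators affiliated with a von Neumann algebra $\mathcal{M}$ (see Section \ref{prelims}).

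\begin{prob}\label{problem}
Suppose that $c\in LS(\mathcal{M})$ intertwines two normal elements of $LS(\mathcal{M}).$ Must $c$ intertwine their adjoints?
\end{prob}

Positive answers were obtained for measurable operators and algebras of type I in \cite{B} (see also \cite{ACM}), and for finite algebras in \cite{HSWY}. Ber, Chilin, Sukochev and Zanin \cite{BCSZ} solved Problem \ref{problem} completely. Their argument, the only one we know for the general case, starts with $\tau$-measurable operators. There it combines trace computations, the comparison theorem, convergence in measure and the Fuglede-Putnam theorem for bounded operators. The extended centre-valued trace then carries the result to semifinite algebras, and algebras of type III are treated separately.

We give a proof which needs none of these tools and treats all von Neumann algebras at once. The first assertion below is the main theorem of \cite{BCSZ}. The second one is what our argument proves directly.

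\begin{thm}\label{main}
For every von Neumann algebra $\mathcal{M},$ all normal $a,b\in LS(\mathcal{M})$ and every $c\in LS(\mathcal{M}),$ the equality $ac=cb$ implies $a^*c=cb^*.$ More generally, it implies $\phi(a)c=c\phi(b)$ for every locally bounded Borel function $\phi:\mathbb{C}\to\mathbb{C}.$
\end{thm}

We also recover the commutativity criterion of \cite[Corollary 4]{BCSZ}.

\begin{cor}\label{commute}
If $b\in LS(\mathcal{M})$ commutes with a normal element $a\in LS(\mathcal{M}),$ then it commutes with all spectral projections of $a.$ For normal $a,b\in LS(\mathcal{M}),$ each of the following statements implies the other two:
\begin{enumerate}[{\rm (a)}]
\item\label{ca} $a$ commutes with $b;$
\item\label{cb} the spectral projections of $a$ commute with those of $b;$
\item\label{cc} $\phi(a)$ commutes with $\psi(b)$ for all locally bounded Borel functions $\phi,\psi.$
\end{enumerate}
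\end{cor}

The plan of the proof is classical. Fuglede \cite{F} and Halmos \cite{H} treated bounded $c$ by showing that it commutes with spectral projections. The use of powers of the operator to single out the spectral subspace of a disc is taken from Halmos (see also \cite[Ch. 1]{RR}, and \cite{KKM} for a recent use of this method). In that plan, the boundedness of $c$ enters through one observation: if $c=xcy$ and $\|x\|\|y\|<1,$ then $c=0.$

Our point is that this observation remains true in $LS(\mathcal{M}),$ for a simple reason: a nonzero solution would produce a finite projection equivalent to a proper subprojection of itself (Lemma \ref{key}). For $\tau$-measurable $c,$ the observation also follows from the singular value inequality $\mu_t(xcy)\leq\|x\|\|y\|\mu_t(c)$ of \cite[Lemma 2.5]{FK}, and Lemma \ref{key} is a trace-free form of the usual comparison of projections behind such inequalities. As in \cite{BCSZ}, measurability is exploited through the finiteness of the upper spectral projections of $|c|.$ To pass from discs to Borel functions, we use the projection onto the graph of $c,$ a standard device for closed operators (see \cite{St}).

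\section{Preliminaries}\label{prelims}

Throughout, $\mathcal{M}$ is a von Neumann algebra on a Hilbert space $H,$ with unit $\mathbf{1}.$ We write $p^\perp=\mathbf{1}-p$ for a projection $p,$ and $\mathfrak{D}(c)$ for the domain of an operator $c.$

Projections $p,q\in\mathcal{M}$ are \emph{equivalent}, written $p\sim q,$ if $p=v^*v$ and $q=vv^*$ for some $v\in\mathcal{M}.$ A projection $p$ is \emph{finite} if $p\sim q\leq p$ implies $q=p.$ A projection equivalent to a subprojection of a finite projection is finite. For $w\in\mathcal{M},$ let $r(w)$ and $l(w)$ be the projections onto $(\ker w)^\perp$ and $\overline{w(H)}.$ The polar decomposition gives $r(w)\sim l(w).$ These facts can be found in \cite[Ch. V, \S 1]{Tak}.

We write $e_\Delta(a)$ for the spectral projection of a normal operator $a$ corresponding to a Borel set $\Delta.$ It lies in $\mathcal{M}$ when $a$ is affiliated with $\mathcal{M}.$ A closed densely defined operator $c$ affiliated with $\mathcal{M}$ is \emph{measurable} if $e_{(t,\infty)}(|c|)$ is finite for some $t>0,$ and hence for all larger $t.$ This is equivalent to the definition in \cite{Seg} (see \cite[\S 2.2]{MCh}). Such an operator $c$ is \emph{locally measurable} if there are central projections $z_n\uparrow\mathbf{1}$ in $\mathcal{M}$ for which every $cz_n$ is measurable.\footnote{The preprint version of \cite{BCSZ} also lists the condition $z_n(H)\subset\mathfrak{D}(c).$ We do not impose it.} The locally measurable operators form a unital $*$-algebra $LS(\mathcal{M})\supset\mathcal{M},$ in which the sum and the product are the closures of the ordinary ones \cite{Seg,Yead}. Unless we say otherwise, all operations are taken in this algebra.

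Let $a\in LS(\mathcal{M})$ be normal, that is, $a^*a=aa^*.$ The ordinary products $a^*a$ and $aa^*$ are already closed, so $a$ is a normal operator in the usual sense. If $\phi$ is a locally bounded Borel function on $\mathbb{C},$ then $\phi(a)\in LS(\mathcal{M}),$ because $e_{(t,\infty)}(|\phi(a)|)\leq e_{(n,\infty)}(|a|)$ for $t\geq\sup_{|\zeta|\leq n}|\phi(\zeta)|.$ By the spectral theorem \cite[Ch. 13]{R}, the map $\phi\mapsto\phi(a)$ is a unital $*$-homomorphism into $LS(\mathcal{M}).$ For bounded $\phi,$ we have $\phi(a)\in\mathcal{M}$ and $\|\phi(a)\|\leq\sup|\phi|.$

We record two consequences of closedness.

\begin{property}\label{closed}
Let $c\in LS(\mathcal{M}).$
\begin{enumerate}[{\rm (i)}]
\item If $q_n\uparrow q$ are projections in $\mathcal{M}$ and $cq_n=0$ for all $n,$ then $cq=0.$
\item For $x,y\in\mathcal{M},$ we have $xc=cy$ if and only if $y\oplus x$ leaves invariant the graph $\Gamma(c)=\{(\xi,c\xi):\xi\in\mathfrak{D}(c)\}\subset H\oplus H.$
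\end{enumerate}
\end{property}
\begin{proof}
For $y\in\mathcal{M},$ the ordinary product $cy$ is closed, so it equals the product in $LS(\mathcal{M}).$ In particular, $cq_n=0$ means that $q_n(H)\subset\ker c,$ and (i) holds because $\ker c$ is closed. It also follows that $xc=cy$ implies $y\xi\in\mathfrak{D}(c)$ and $cy\xi=xc\xi$ for all $\xi\in\mathfrak{D}(c),$ which is the invariance in (ii). Conversely, this invariance makes the closed operator $xc-cy$ vanish on the dense subspace $\mathfrak{D}(c),$ so that $xc-cy=0.$
\end{proof}

\section{The equation $c=xcy$ in $LS(\mathcal{M})$}

The next lemma is the only step in which finite projections play a role.

\begin{lem}\label{key}
Let $x,y\in\mathcal{M}$ satisfy $\|x\|\|y\|<1.$ If $c\in LS(\mathcal{M})$ and $c=xcy,$ then $c=0.$
\end{lem}
\begin{proof}
Suppose that $c\neq0.$ By Property \ref{closed}(i), there is a central projection $z$ such that $cz$ is measurable and nonzero. Since $cz$ satisfies the same equation, we may assume that $c$ is measurable.

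Set $p_t=e_{(t,\infty)}(|c|)$ and fix $s>0$ with $p_s\neq0.$ Since $p_t\downarrow0$ as $t\to\infty,$ we can fix $t>s$ such that $p_t$ is finite and $p_t\neq p_s.$ Finally, fix $n$ with $t\|x\|^n\|y\|^n<s.$ Iterating the equation gives $c=x^ncy^n.$

We claim that $p_ty^n$ is injective on $p_s(H).$ Let $\xi\in p_s(H)$ and $p_ty^n\xi=0.$ Then $y^n\xi$ lies in $p_t^\perp(H),$ where $c$ is defined and bounded by $t.$ Hence $\xi\in\mathfrak{D}(x^ncy^n)=\mathfrak{D}(c)$ and
$$s\|\xi\|\leq\|c\xi\|=\|x^ncy^n\xi\|\leq t\|x\|^n\|y\|^n\|\xi\|.$$
By the choice of $n,$ this forces $\xi=0.$

Thus $w=p_ty^np_s$ satisfies $r(w)=p_s,$ and therefore
$$p_s\sim l(w)\leq p_t\leq p_s.$$
Since $p_t$ is finite, the first two relations show that $p_s$ is finite. But then $l(w)=p_s,$ which contradicts $p_t\neq p_s.$
\end{proof}

\section{The Fuglede-Putnam theorem in $LS(\mathcal{M})$}

In the two lemmas below, $a,b,c\in LS(\mathcal{M})$ and the operators $a,b$ are normal. We first deal with the spectral projections of discs.

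\begin{lem}\label{discs}
If $ac=cb,$ then $e_D(a)c=ce_D(b)$ for every closed disc $D\subset\mathbb{C}.$
\end{lem}
\begin{proof}
Subtracting the same scalar from $a$ and $b,$ we may assume that $D=\{\zeta:|\zeta|\leq\rho\}.$ Set $p=e_D(a)$ and $q=e_D(b).$ For $n\geq1,$ let $\Delta_n=\{\zeta:|\zeta|>\rho+\frac1n\}$ and $q_n=e_{\Delta_n}(b).$ Put $x=pa=ap$ and $y=\psi(b),$ where $\psi(\zeta)=\zeta^{-1}$ on $\Delta_n$ and $\psi=0$ elsewhere. Then $\|x\|\|y\|\leq\rho(\rho+\frac1n)^{-1}<1$ and
$$x\cdot pcq_n\cdot y=p\cdot ac\cdot y=pc\cdot by=pcq_n.$$
Lemma \ref{key} gives $pcq_n=0.$ Since $q_n\uparrow q^\perp,$ Property \ref{closed}(i) yields $pcq^\perp=0,$ that is, $pc=pcq.$

We also have $b^*c^*=c^*a^*,$ with $e_D(b^*)=q$ and $e_D(a^*)=p.$ The same argument therefore gives $qc^*=qc^*p.$ Taking adjoints, we obtain $cq=pcq=pc.$
\end{proof}

The second lemma passes from discs to arbitrary functions.

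\begin{lem}\label{functions}
If $e_D(a)c=ce_D(b)$ for every closed disc $D\subset\mathbb{C},$ then $\phi(a)c=c\phi(b)$ for every locally bounded Borel function $\phi.$
\end{lem}
\begin{proof}
Let $g$ be the projection of $H\oplus H$ onto $\Gamma(c),$ and consider the spectral measure $E(\Delta)=e_\Delta(b)\oplus e_\Delta(a).$ By Property \ref{closed}(ii), the self-adjoint operators $E(D)$ leave $\Gamma(c)$ invariant, so they commute with $g.$ The Borel sets $\Delta$ for which $E(\Delta)$ commutes with $g$ form a $\sigma$-algebra. It contains all closed discs, and hence all Borel sets. Consequently, $g$ commutes with $\int\psi\,dE=\psi(b)\oplus\psi(a)$ for every bounded Borel function $\psi.$ By Property \ref{closed}(ii) again, $\psi(a)c=c\psi(b).$

Now set $\theta=(1+|\phi|)^{-1}.$ Both $\theta\phi$ and $\theta$ are bounded, so
$$\theta(a)\phi(a)c=c\,\theta(b)\phi(b)=\theta(a)c\,\phi(b).$$
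It remains to multiply on the left by $\mathbf{1}+|\phi|(a)\in LS(\mathcal{M}).$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{discs} and \ref{functions} give $\phi(a)c=c\phi(b)$ for every locally bounded Borel function $\phi.$ For $\phi(\zeta)=\bar\zeta,$ this reads $a^*c=cb^*.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{commute}]
If $a$ is normal and $ab=ba,$ then Theorem \ref{main} for the triple $(a,a,b)$ gives $\phi(a)b=b\phi(a).$ Taking for $\phi$ the indicator function of a Borel set proves the first assertion.

$\eqref{ca}\Rightarrow\eqref{cc}.$ Since $\phi(a)$ commutes with $b,$ we may apply Theorem \ref{main} to the triple $(b,b,\phi(a))$ and the function $\psi.$

$\eqref{cc}\Rightarrow\eqref{cb}.$ Take indicator functions.

$\eqref{cb}\Rightarrow\eqref{ca}.$ For every spectral projection $f$ of $b,$ Lemma \ref{functions} for the triple $(a,a,f)$ gives $af=fa.$ The same lemma for the triple $(b,b,a)$ now gives $ba=ab.$
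\end{proof}

\begin{rem}
A familiar example shows that neither Lemma \ref{key} nor Theorem \ref{main} extends to all closed affiliated operators $c.$ Let $\mathcal{M}=B(\ell_2(\mathbb{Z})),$ let $u\xi_k=\xi_{k+1}$ on the standard basis, and let $c$ be the self-adjoint operator with $c\xi_k=2^k\xi_k.$ Then $c=\frac12u^*cu.$ The normal operators $a=2u$ and $b=u$ satisfy $ac=cb,$ whereas $a^*c=4cb^*\neq cb^*.$
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACM} M.V. Ahramovich, V.I. Chilin and M.A. Muratov, Fuglede-Putnam theorem in the algebra of locally measurable operators, \textit{Indian J. Math.}, 2013, \textbf{55}, suppl., 13--20.

\bibitem{BCSZ} A. Ber, V. Chilin, F. Sukochev and D. Zanin, Fuglede-Putnam theorem for locally measurable operators, \textit{Proc. Amer. Math. Soc.}, 2018, \textbf{146}, 1681--1692. Numbering refers to the preprint arXiv:1612.04492.

\bibitem{B} S.K. Berberian, Note on a theorem of Fuglede and Putnam, \textit{Proc. Amer. Math. Soc.}, 1959, \textbf{10}, 175--182.

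\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \textit{Pacific J. Math.}, 1986, \textbf{123}, 269--300.

\bibitem{F} B. Fuglede, A commutativity theorem for normal operators, \textit{Proc. Nat. Acad. Sci. U.S.A.}, 1950, \textbf{36}, 35--40.

\bibitem{HSWY} D. Hadwin, J. Shen, W. Wu and W. Yuan, Relative commutant of an unbounded operator affiliated with a finite von Neumann algebra, \textit{J. Operator Theory}, 2016, \textbf{75}, 209--223.

\bibitem{H} P.R. Halmos, Commutativity and spectral properties of normal operators, \textit{Acta Sci. Math. (Szeged)}, 1950, \textbf{12}, 153--156.

\bibitem{KKM} F. Kittaneh, C.S. Kubrusly and M.S. Moslehian, On the commutant of invertible positive operators, preprint, 2026, arXiv:2609.21023.

\bibitem{MCh} M.A. Muratov and V.I. Chilin, \textit{Algebras of measurable and locally measurable operators}, Proceedings of Institute of Mathematics of NAS of Ukraine, 2007, \textbf{69} (Russian).

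\bibitem{N} J. von Neumann, Approximative properties of matrices of high finite order, \textit{Portugaliae Math.}, 1942, \textbf{3}, 1--62.

\bibitem{P} C.R. Putnam, On normal operators in Hilbert space, \textit{Amer. J. Math.}, 1951, \textbf{73}, 357--362.

\bibitem{RR} H. Radjavi and P. Rosenthal, \textit{Invariant subspaces}, Springer-Verlag, New York, 1973.

\bibitem{R} W. Rudin, \textit{Functional analysis}, second edition, McGraw-Hill, New York, 1991.

\bibitem{Seg} I.E. Segal, A non-commutative extension of abstract integration, \textit{Ann. of Math.}, 1953, \textbf{57}, 401--457.

\bibitem{St} M.H. Stone, On unbounded operators in Hilbert space, \textit{J. Indian Math. Soc. (N.S.)}, 1951, \textbf{15}, 155--192.

\bibitem{Tak} M. Takesaki, \textit{Theory of operator algebras I}, Springer-Verlag, New York, 1979.

\bibitem{Yead} F.J. Yeadon, Convergence of measurable operators, \textit{Proc. Camb. Phil. Soc.}, 1973, \textbf{74}, 257--268.

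\end{thebibliography}
\end{document}
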